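# Arbitrary Particle Transport in Gravity-driven Flow over a Nearly Flat Substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particle trajectories in a steady viscous film running down a doubly periodic substrate. We use the full free-surface equations, with any inclination, any positive surface tension, and zero or small Reynolds number. We determine exactly which smooth maps of the cross-section are limits of return maps as the relief of the substrate tends to zero. They are those that conserve flux and preserve the normal direction at the free surface. A relief of order $L^{-1/2}$ suffices, where $L$ is the downstream period, and it can be built from waves arbitrarily long compared with the film thickness. In particular, we prove that there are films whose trajectories alternate in every possible order between trapping and lateral flight. Three sinusoidal corrugations are already enough for chaos.

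## I. Introduction

A film on a flat incline does not stir itself, since every particle keeps its depth and its lateral position. Topography makes the flow three-dimensional, and chaotic advection [1,2] becomes possible. Thiffeault and Kamhawi [3] (hereafter TK) computed trajectories in a lubrication model and found substrates over which particles switch erratically between trapped and untrapped motion. They observed that deeper films, gentler inclinations and less symmetric substrates favor this behavior. Their evidence is numerical. To our knowledge, chaotic trajectories have not been proved to exist in such a film, in either the model or the full equations.

Here we prove that they exist, and we answer a broader question: which rearrangements of the fluid can a nearly flat substrate produce? Following the streamlines through one period defines a return map of the cross-section. This map conserves flux. Because the free surface carries no shear stress, it also preserves a direction transverse to that surface. We will show that **there is no other restriction**. Every smooth map with these two properties is approximated, with any number of derivatives and up to both boundaries, by the return map of an exact steady film over a substrate of arbitrarily small relief.

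The basic mechanism is known from microfluidics. Shallow oblique grooves cause a lateral drift quadratic in their amplitude [4–6], and alternating groove patterns are the principle of the herringbone mixer [7]. Sequences of obstacles have been used to shape streams at finite Reynolds number [8]. Films over small three-dimensional corrugations have been treated by formal expansion [9].

Our method for composing drifts comes from control theory on groups of diffeomorphisms [10,11] and from the work of Berger and Turaev on compositions of shears [12]. Universal streamline dynamics is also known for steady Euler flows in the whole space [13]. In the present problem only the wall can be chosen. The available drifts are dictated by a free-boundary problem, and the main task is to show that they are rich enough.

The paper is arranged as follows. Section II gives the equations, and Section III solves them with bounds independent of the downstream period. In Section IV we derive the two constraints. Section V computes the mean drift. The main results are in Section VI: Theorem 7 characterizes the limits of return maps, and Corollary 9 and Theorem 10 concern chaos. Section VII discusses their scope.

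## II. Equations of Motion and Coordinates

### A. The Free-surface Problem

Let $x$ point down a plane inclined at an angle $\theta\in(0,\pi/2]$, with $y$ across the slope and $z$ normal to it. The fluid occupies $f(x,y)<z<1+\zeta(x,y)$. The unit of length is the thickness of the flat film with the same flux, and the unit of velocity is twice its surface speed. With the hydrostatic pressure removed, the velocity $\mathbf u=(u,v,w)$ satisfies

$$
\begin{aligned}
&R\,\mathbf u\cdot\nabla\mathbf u=\Delta\mathbf u-\nabla p+\mathbf e_x,\qquad \nabla\cdot\mathbf u=0,\\
&\mathbf u=0\quad\text{at }z=f,\\
&\mathbf u\cdot\mathbf n=0,\qquad \mathbb T\mathbf n=(\sigma\kappa-g\zeta)\,\mathbf n\quad\text{at }z=1+\zeta .
\end{aligned}\tag{2.1}
$$

Here $\mathbb T=-p\,\mathrm{Id}+\nabla\mathbf u+\nabla\mathbf u^T$, $\mathbf n$ is the upward unit normal, $\kappa=\nabla\cdot(\nabla\zeta/\sqrt{1+|\nabla\zeta|^2})$, and $g=\cot\theta$. The surface tension is $\sigma>0$ and the Reynolds number is $R\ge0$. The lubrication model of TK is derived from the case $R=0$.

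All fields have period $W=2\pi/\beta$ in $y$, and the flux per unit width is $1/3$. For $f=0$ we have the solution

$$
\mathbf u=U(z)\,\mathbf e_x,\qquad U=z-\tfrac12z^2,\qquad p=\zeta=0 .
$$

The parameters $\theta,\sigma,W$ are arbitrary and fixed throughout.

### B. Flattening the Layer

For $k\in\mathbb R\times\beta\mathbb Z$, write $e_k=e^{i(k_1x+k_2y)}$, $K=|k|$ and $\langle k\rangle=(1+K^2)^{1/2}$. Given $f=\sum f_ke_k$ and $\zeta=\sum\zeta_ke_k$, we introduce $s\in[0,1]$ by

$$
z=s+\varphi,\qquad \varphi=\sum_k\Big(f_k(1-s)e^{-\langle k\rangle s}+\zeta_k\,s\,e^{-\langle k\rangle(1-s)}\Big)e_k .
$$

Following Beale [14], we replace the velocity by

$$
\mathbf V=\big((1+\varphi_s)u,\ (1+\varphi_s)v,\ w-\varphi_xu-\varphi_yv\big).
$$

In the coordinates $(x,y,s)$ its field lines are the streamlines. All the kinematic conditions become linear:

$$
\nabla\cdot\mathbf V=0,\qquad \mathbf V|_{s=0}=0,\qquad V_3|_{s=1}=0,\qquad \frac1W\int_0^W\!\!\int_0^1V_1\,ds\,dy=\frac13 .\tag{2.2}
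$$

## III. Solution of the Equations

Since the downstream period will be long, we use norms that do not refer to it. For a function of $s$, let

$$
\|a\|_{m,k}=\sum_{j\le m}\langle k\rangle^{m-j}\|\partial_s^ja\|_{L^2(0,1)} .
$$

Let $\mathcal A^m$ be the space of real countable sums $\sum a_k(s)e_k$ with norm $\sum\|a_k\|_{m,k}$. Let $\mathcal B^t$ be the space of real sums $\sum f_ke_k$ with norm $\sum\langle k\rangle^t|f_k|$. We write $f\to0$ for convergence in every $\mathcal B^t$.

These spaces are Banach algebras for $m\ge1$ and $t\ge0$, by Leibniz's rule, the embedding $H^1(0,1)\subset L^\infty$, and $\langle k+l\rangle\le\langle k\rangle+\langle l\rangle$. Functions in $\mathcal A^m$ have $m-1$ bounded continuous derivatives and traces in $\mathcal B^{m-1/2}$. The map $(f,\zeta)\mapsto\varphi$ is bounded from $\mathcal B^{m-1/2}$ to $\mathcal A^m$.

Put $\hat{\mathbf V}=\mathbf V-U(s)\mathbf e_x$. Let $\mathcal X^m$ be the space of triples $(\hat{\mathbf V},p,\zeta)\in\mathcal A^{m+2}\times\mathcal A^{m+1}\times\mathcal B^{m+5/2}$ for which (2.2) holds.

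**Proposition 1.** *There is $R_1>0$ such that, for $0\le R\le R_1$, $m\ge1$ and $f$ small in $\mathcal B^{m+5/2}$, problem (2.1) has a unique small solution in $\mathcal X^m$. The solution map is analytic, and commutes with horizontal translations and with reflection in $y$. In the expansion*

$$
\mathbf V=U\mathbf e_x+\mathbf V^{(1)}[f]+\mathbf V^{(2)}[f,f]+O(\|f\|^3),\tag{3.1}
$$

*the coefficients $\mathbf V^{(1)}[e_k]/e_k$ and $\mathbf V^{(2)}[e_k,e_l]/e_{k+l}$ are smooth functions of $s$ alone. They depend analytically on $k_1,l_1,R$ in every $C^r$ norm.*

*Proof.* By the algebra properties, the momentum equation and the stress condition define an analytic map from a neighborhood of zero in $\mathcal B^{m+5/2}\times\mathcal X^m$ to $\mathcal Y^m=\mathcal A^m\times\mathcal B^{m+1/2}$. We must invert its derivative with respect to the unknowns at zero.

In terms of the Eulerian perturbation $\hat{\mathbf u}=\hat{\mathbf V}+(-(U\varphi)_s,0,U\varphi_x)$, the linear problem is

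$$
\begin{aligned}
-\Delta\hat{\mathbf u}+\nabla p+R\,(U\hat{\mathbf u}_x+U'\hat w\,\mathbf e_x)&=\mathbf d,\\
\mathbb T(\hat{\mathbf u},p)\mathbf e_z-\zeta\mathbf e_x+(g\zeta-\sigma\Delta\zeta)\mathbf e_z&=\boldsymbol\tau\quad\text{at }s=1 .
\end{aligned}\tag{3.2}
$$

The field $\hat{\mathbf u}$ is divergence-free and vanishes at $s=0$. The kinematic condition is $\hat w=\zeta_x/2$ at $s=1$. The flux condition says that $\int_0^1\hat u\,ds+\zeta/2$ has zero $y$-average.

Take $R=0$ first. We use the following result for the slab $\mathbb R^2\times(0,1)$ [15, Sec. 2]. The map

$$
(\mathbf u,p)\mapsto(\nabla\cdot\mathbb T,\ \nabla\cdot\mathbf u,\ \mathbb T\mathbf e_z|_{s=1})
$$

is an isomorphism from $\{\mathbf u\in H^{m+2}:\mathbf u|_{s=0}=0\}\times H^{m+1}$ onto $H^m\times H^{m+1}\times H^{m+1/2}(\mathbb R^2)$.

Apply the resulting estimate to a single mode multiplied by a horizontal cutoff, and let the width of the cutoff tend to infinity. For a divergence-free mode with no slip at $s=0$, force $\mathbf d$ and surface traction $\boldsymbol\tau$, this gives

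$$
\|\mathbf u\|_{m+2,k}+\|p\|_{m+1,k}\le C\big(\|\mathbf d\|_{m,k}+\langle k\rangle^{m+1/2}|\boldsymbol\tau|\big),\tag{3.3}
$$

with $C$ independent of $k$. Each mode obeys a two-point boundary-value problem, so uniqueness implies existence.

For one mode of (3.2), write $\hat{\mathbf u}=\mathbf u^*+\zeta\mathbf u^k$. Here $\mathbf u^*$ has data $(\mathbf d,\boldsymbol\tau)$, while $\mathbf u^k$ has no force and has traction $\mathbf e_x-(g+\sigma K^2)\mathbf e_z$. For $k\ne0$, the component $w^k$ is the combination of $\sinh Ks-Ks\cosh Ks$ and $s\sinh Ks$ that satisfies

$$
w''+K^2w=-ik_1,\qquad w'''-3K^2w'=K^2(g+\sigma K^2)\qquad\text{at }s=1.\tag{3.4}
$$

Solving these two equations turns the kinematic condition into $D(k)\zeta=w^*(1)$, where

$$
D(k)=\frac{ik_1}{2}\Big(1+\frac1{K^2+\cosh^2K}\Big)+\frac{(g+\sigma K^2)(\sinh K\cosh K-K)}{2K(K^2+\cosh^2K)} .
$$

There are three cases.

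- If $K\ge\beta$, then $|D|\ge c\langle k\rangle$, because $\sigma>0$.
- If $0<K<\beta$, then $k_2=0$. The kinematic and flux conditions are both equivalent to $(D/ik_1)\zeta=-\int_0^1u^*ds$, and $|D/ik_1|\ge1/2$.
- If $k=0$, then $\mathbf u^k=s\,\mathbf e_x$. The kinematic condition is automatic, and the flux condition gives $\zeta=-\int_0^1u^*ds$.

In each case $\langle k\rangle^{m+5/2}|\zeta|$ is bounded by a fixed multiple of the right side of (3.3). Summing over $k$ proves invertibility for $R=0$.

The inertial term is bounded from $\mathcal X^m$ to $\mathcal Y^{m+1}$. A Neumann series gives invertibility for $m=1$ and $R\le R_1$. The gain of one derivative then gives it for every $m$, with the same $R_1$. The implicit function theorem supplies the solution, and uniqueness gives its symmetries. Translation symmetry gives the form of the coefficients.

Finally, fix $k_2$ and eliminate $\hat V_3$ by incompressibility. Take as velocity unknowns $\hat V_1$ and $k_1\hat V_1+k_2\hat V_2$ if $k_2\neq0$, and $\hat V_1,\hat V_2$ if $k_2=0$. The constraints (2.2) then do not involve $k_1$. The problem for one mode is therefore an invertible operator between fixed spaces, analytic in $(k_1,R)$, and its inverse is analytic too. The first-order coefficients solve this problem with analytic data. The second-order ones solve it at $k+l$, with data bilinear in the first-order quantities. ∎

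## IV. Constraints on the Return Map

For small $f$ we have $V_1/U\ge1/2$. The streamlines are thus graphs over $x$, with $Z=(y,s)$ obeying

$$
\frac{dZ}{dx}=F(x,Z),\qquad F=\frac{(V_2,V_3)}{V_1}.\tag{4.1}
$$

Since $\mathbf V$ vanishes at $s=0$, the field $F$ is $C^m$ on the closed strip $\mathbb A=\mathbb R\times[0,1]$. It is tangent to both edges, because $V_3$ vanishes at $s=1$ and is $O(s^2)$ at $s=0$.

If $f$ has period $L$ in $x$, its **return map** $P$ is the flow of (4.1) from $x=0$ to $x=L$. We keep $y$ real, so that $P$ records the total lateral displacement. As $s=z+O(\|f\|)$, the distinction between $s$ and $z$ disappears in the limits below, and we write $(y,z)$ for points of $\mathbb A$.

Let $\mathcal G$ be the group of smooth diffeomorphisms $\Phi=(\Phi^y,\Phi^z)$ of $\mathbb A$ that commute with translation by $W$, map each edge to itself, and satisfy

$$
\Phi\ \text{ preserves }\ U(z)\,dy\,dz,\qquad \partial_z\Phi^y=0\ \text{ at }z=1.\tag{4.2}
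$$

**Lemma 2.** *Suppose $f_j\to0$, with arbitrary periods $L_j$, and the return maps converge in $C^1$ to a smooth diffeomorphism $\Phi$. Then $\Phi\in\mathcal G$.*

*Proof.* Each return map preserves the flux density $V_1|_{x=0}$, which tends to $U$. This gives the first condition.

Along a surface trajectory, let $M=(\partial u_i/\partial x_j)$. Material line elements evolve by $\dot{\boldsymbol\xi}=M\boldsymbol\xi$. Since the surface is invariant, $\dot{\mathbf n}=-M^T\mathbf n$ modulo multiples of $\mathbf n$. The stress condition says that $(M+M^T)\mathbf n$ is parallel to $\mathbf n$. Hence $\dot{\mathbf n}=M\mathbf n$ modulo $\mathbf n$, so a line element normal to the surface stays normal.

The flow also carries $\mathbf u$ to itself. The return map therefore preserves the field of lines in which the planes spanned by $\mathbf u$ and $\mathbf n$ meet the section. These lines tend uniformly to the $z$ direction, which gives the second condition. ∎

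The infinitesimal form of $\mathcal G$ is the Lie algebra $\mathfrak g$ of vector fields $(H_z,-H_y)/U$, where the streamfunction $H$ is smooth, $W$-periodic, and satisfies

$$
H=H_z=0\ \text{ at }z=0,\qquad H_y=H_{zz}=0\ \text{ at }z=1.\tag{4.3}
$$

The last condition uses $U'(1)=0$. We identify each field with its streamfunction. Up to sign, the Lie bracket is $\{H,\tilde H\}=(H_y\tilde H_z-H_z\tilde H_y)/U$.

**Lemma 3.** *Every $\Phi\in\mathcal G$ is the time-one map of a smooth time-dependent field in $\mathfrak g$.*

*Proof.* It is classical that an orientation-preserving diffeomorphism of the annulus that maps each boundary circle to itself is smoothly isotopic to the identity. Lifting such an isotopy, and adding a translation if needed, gives a path $\Phi_t$ from the identity to $\Phi$. We correct it twice without changing its endpoints.

The first correction is Moser's [16]. Write $\Phi_t^*(U\,dy\,dz)=(1-r_t)U\,dy\,dz$. The function $r_t<1$ is smooth, because the zero of $U$ is simple. It has zero integral against $U\,dy\,dz$ over one period, and $r_0=r_1=0$. Let $\bar r_t$ be its $y$-average and set

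$$
B_t=\Big(\partial_y^{-1}(r_t-\bar r_t),\ \ U^{-1}\!\int_0^zU\bar r_t\,dz\Big),
$$

using the primitive of zero mean. This field is smooth and tangent to the edges, and $\nabla\cdot(UB_t)=Ur_t$. Compose $\Phi_t$ on the right with the flow of $B_t/(1-\tau r_t)$ over $0\le\tau\le1$. The new path preserves $U\,dy\,dz$.

For this path let $c_t(y)=-\partial_z\Phi_t^y/\partial_y\Phi_t^y$ at $z=1$, so that $c_0=c_1=0$. The time-one map of the streamfunction $\frac14c_t(y)z^2(1-z)^2$ fixes the upper edge pointwise, and there it sends $\partial_z$ to $\partial_z+c_t\partial_y$. Composing on the right with this map gives a smooth path in $\mathcal G$. Its generator lies in $\mathfrak g$. ∎

## V. Mean Drift

### A. Averaging over the Corrugations

Consider the substrate $f=\delta f_1$, with $f_1=a(y)e^{i\alpha x}+\text{c.c.}$, where $\alpha>0$ and $a$ is a complex trigonometric polynomial. By (3.1), $F=\delta F_1+\delta^2F_2+O(\delta^3)$. The field $F_1$ has zero $x$-average. Let $\xi$ be its $x$-primitive of zero average, and define the **drift**

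$$
G_\alpha[a]=\big\langle F_2+(\xi\cdot\nabla)F_1\big\rangle .\tag{5.1}
$$

From here on, angle brackets denote an $x$-average. The drift is a Hermitian quadratic form in $a$. By Proposition 1, it is smooth on $\mathbb A$ and analytic in $(\alpha,R)$.

We now superpose such corrugations and modulate them slowly.

**Proposition 4.** *Let $\alpha_1,\dots,\alpha_J>0$ be distinct, and let $a_j(X,y)$ be trigonometric polynomials with periods $1$ and $W$. Let $\alpha_j^L$ be a nearest multiple of $2\pi/L$ to $\alpha_j$, and put*

$$
f_L=L^{-1/2}\sum_ja_j(x/L,y)\,e^{i\alpha_j^Lx}+\text{c.c.}\tag{5.2}
$$

*As $L\to\infty$, the return map converges in every $C^r(\mathbb A)$ to the time-one map of*

$$
\frac{dZ}{dX}=\sum_jG_{\alpha_j}[a_j(X,\cdot)](Z).\tag{5.3}
$$

*Proof.* Set $\delta=L^{-1/2}$ and take $m$ large compared with $r$. Each $\mathcal B^t$ norm of $f_L$ is $O(\delta)$. Hence $F=\delta F_1+\delta^2F_2+O(\delta^3)$ in $C^m(\mathbb A)$, uniformly in $x$ and $L$. Both $F_1$ and $F_2$ are sums of a bounded number of harmonics in $x$.

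The frequencies of $F_1$ are bounded away from zero, so its primitive $\xi$ is bounded. The substitution $Z\mapsto Z+\delta\xi(x,Z)$ turns (4.1) into

$$
\frac{dZ}{dx}=\delta^2\big(F_2+(\xi\cdot\nabla)F_1\big)+O(\delta^3).\tag{5.4}
$$

A second substitution, of size $\delta^2$, removes in the same way every harmonic whose frequency stays away from zero. Both substitutions are diffeomorphisms of $\mathbb A$, since all the fields are tangent to its edges.

The remaining terms pair a mode of $a_j$ with a mode of $\bar a_j$ for the same $j$. They depend on $x$ only through $X=\delta^2x$. By Proposition 1, their coefficients converge to the values at the wavenumbers $\pm\alpha_j$. In the variable $X$, the equation is thus (5.3) with an error that is $o(1)$ in $C^{r+1}$. Gronwall's inequality, applied to the equation and its variational equations, completes the proof. ∎

Take $J=1$ and the envelope $\sqrt t\,a(y)$. Lemma 2 shows that $\exp(tG_\alpha[a])\in\mathcal G$ for $t\ge0$. Hence $G_\alpha[a]\in\mathfrak g$.

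### B. Streamfunction of the Drift

We return to the unmodulated substrate $\delta f_1$. The map over one wavelength is

$$
\mathrm{id}+\delta^2(2\pi/\alpha)G_\alpha[a]+O(\delta^3).
$$

This expansion is unchanged by a conjugacy $\mathrm{id}+O(\delta)$. For $0<z<1$ we may therefore evaluate (5.1) in the original Cartesian coordinates.

There $\mathbf u=U\mathbf e_x+\delta\mathbf u_1+\delta^2\mathbf u_2+O(\delta^3)$. The coefficients are obtained from (3.1) by Taylor expansion in $\varphi$. They are smooth on $0\le z\le1$ and satisfy the boundary conditions expanded about $z=0$ and $z=1$.

Now $\partial_x\xi=F_1=(v_1,w_1)/U$, and incompressibility gives $u_1=-\nabla\cdot(U\xi)$. The lateral component of (5.1) becomes

$$
UG^y=\langle v_2\rangle-\langle u_1F_1^y\rangle+\langle U\xi\cdot\nabla F_1^y\rangle=\langle v_2\rangle+\nabla\cdot\langle\xi\,v_1\rangle .
$$

We have $\langle\xi^yv_1\rangle=U\langle\xi^y\partial_x\xi^y\rangle=0$, and $v_1=0$ at $z=0$. Writing $\eta=\xi^z$, we find the streamfunction

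$$
H=\Psi+\langle\eta\,v_1\rangle,\qquad \Psi=\int_0^z\langle v_2\rangle\,dz,\qquad U\eta_x=w_1.\tag{5.5}
$$

We need only the envelopes $a=e^{\pm in\beta y}+c$, with $n=1,2$ and $c\in\mathbb C$. A constant envelope gives no drift, by reflection symmetry. Hence $a=e^{in\beta y}+c$ gives

$$
H=H_{\alpha,n}(z)+2\operatorname{Re}\big(\bar c\,h_{\alpha,n}(z)\,e^{in\beta y}\big)\tag{5.6}
$$

for certain functions $H_{\alpha,n}$ and $h_{\alpha,n}$. By reflection, $a=e^{-in\beta y}$ gives $-H_{\alpha,n}$.

Define

$$
\omega_\alpha=H_{\alpha,1}'/U,\qquad \rho=(1-z)U^2,\qquad \mathcal F=\{\phi\in C^\infty([0,1],\mathbb C):\phi'(1)=0\}.
$$

Thus $\omega_\alpha$ is the lateral drift over a single oblique corrugation. The function $\rho$ has a double zero at $z=0$ and is odd about $z=1$. Conditions (4.3) therefore say that $\omega_\alpha\in\mathcal F$, and that the Fourier modes of $\mathfrak g$ with $n\neq0$ are exactly $\rho\phi\,e^{in\beta y}$ with $\phi\in\mathcal F$.

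### C. Short Corrugations

Let $R=0$ and $\alpha\to\infty$. We write $\simeq$ for equality up to an error smaller than every power of $1/\alpha$, in every $C^r$ norm. Put $\ell=n\beta$, $k=(\alpha,\ell)$ and $\gamma=\alpha\ell/K$, so that $\gamma\to\ell$.

For $f_1=e_k$ the wall condition is $\mathbf u_1=-e_k\mathbf e_x$, and

$$
\mathbf u_1\simeq\big(-1+\alpha^2z/K,\ \gamma z,\ i\alpha z\big)e^{-Kz}e_k,\qquad p_1\simeq2i\alpha e^{-Kz}e_k,\qquad\zeta_1\simeq0.\tag{5.7}
$$

Indeed, these expressions satisfy the Stokes equations and the wall condition exactly. They miss the surface conditions by exponentially small amounts. The correction is controlled by (3.3) and $|D(k)|\ge c\langle k\rangle$. The same holds for $\ell=0$.

The mean cross-flow $(\langle v_2\rangle,\langle w_2\rangle)$ solves the two-dimensional Stokes equations, with pressure periodic in $y$. For $a=e^{i\ell y}+c$, its values at $z=0$ are

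$$
\langle w_2\rangle=-\langle f_1\partial_xf_1\rangle=0,\qquad
\langle v_2\rangle=-\langle f_1\partial_zv_1\rangle\simeq-2\gamma\big(1+\operatorname{Re}(\bar ce^{i\ell y})\big).
$$

The second is the effective slip familiar from [4,5]. At $z=1$, the averaged surface conditions express $\Psi_y$ and $\Psi_{zz}-\Psi_{yy}$ as products of first-order surface quantities. Both are negligible by (5.7). Solving for the two Fourier components gives

$$
\Psi\simeq-2\gamma\big(z+\chi(z)\operatorname{Re}(\bar ce^{i\ell y})\big),\qquad
\chi=\frac{\cosh\ell\,\sinh\ell\tau-\tau\sinh\ell\,\cosh\ell\tau}{\sinh\ell\cosh\ell-\ell},
$$

where $\tau=1-z$. We have $\chi'(1)\ne0$. Also $\chi>0$ on $(0,1)$, since $\tanh\ell\tau>\tau\tanh\ell$ there. Substitution in (5.5) yields

$$
H_{\alpha,n}\simeq2\gamma\Big(\frac{z^2}{U}e^{-2Kz}-z\Big),\qquad
h_{\alpha,n}\simeq\gamma\Big(\frac{z^2}{U}e^{-(K+\alpha)z}-\chi\Big).\tag{5.8}
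$$

### D. Drift near the Free Surface

On $(0,1]$, Eq. (5.8) gives $\omega_\alpha\to-2\beta/U$, locally with all derivatives. This limit is even about $z=1$. If all the drifts had that symmetry, there would be further constraints beyond (4.2). To exclude this we compute $\omega_\alpha'''(1)$ exactly, still at $R=0$.

Take the first-order mode $k=(\alpha,\beta)$. Write its vertical velocity as $i\alpha\psi$ and its vertical vorticity as $i\beta E$. Then

$$
\eta=\psi/U,\qquad v_1=\frac{\alpha\beta}{K^2}\Lambda,\qquad \Lambda=E-\psi',
$$

with $(\partial_z^2-K^2)^2\psi=0$ and $E''=K^2E$. At $z=0$ we have $\psi=0$, and both $E$ and $\psi'$ equal the wall amplitude. At $z=1$, the kinematic condition, Eq. (3.4) and the lateral stress condition give

$$
\psi=\tfrac12\zeta_1,\qquad \psi''+K^2\psi=-\zeta_1,\qquad \psi'''-3K^2\psi'=-\frac{iK^2}{\alpha}(g+\sigma K^2)\zeta_1,\qquad E'=-\zeta_1 .
$$

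Let $t=z-1$. If $\zeta_1$ were zero, $\psi$ would be a multiple of $t\cosh Kt$ vanishing at $t=-1$, and the wall amplitude would be zero. Hence $\zeta_1\neq0$, and we divide the mode by $\zeta_1$. The real parts are then

$$
\operatorname{Re}\psi=\tfrac12\cosh Kt-\frac{1+K^2}{2K}\,t\sinh Kt+\mu\,t\cosh Kt,\qquad
\operatorname{Re}E=\nu\cosh Kt-\frac{\sinh Kt}{K}.
$$

The conditions at $t=-1$ give

$$
\mu=\frac12-\frac{(1+K^2)\tanh K}{2K},\qquad \nu=\frac12+\frac{1+K^2}{2\cosh^2K}-\frac{\tanh K}{K}.
$$

Since $U=(1-t^2)/2$, the derivatives at $t=0$ are as follows.

| order | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\operatorname{Re}\eta$ | $1$ | $2\mu$ | $-K^2$ | $6(K^2+2)\mu$ | $-16K^2-3K^4$ |
| $\operatorname{Re}\Lambda$ | $\nu-\mu$ | $K^2/2$ | $K^2(\nu-3\mu)$ | $K^2+\frac32K^4$ | $K^4(\nu-5\mu)$ |

The even derivatives of $\eta$ and the odd derivatives of $\Lambda$ are real there. Each term of Leibniz's formula for $(\bar\eta\Lambda)''''$ thus has a real factor, and

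$$
\operatorname{Re}(\bar\eta\Lambda)''''\big|_{t=0}=8K^2\big[(6+5K^2)\mu-(2+K^2)\nu\big].
$$

For a single corrugation $\langle v_2\rangle''=0$, so $\Psi''''=0$. Also $(U\omega_\alpha)'''=\omega_\alpha'''/2$ at $z=1$, because $U'$ and $\omega_\alpha'$ vanish there. Restoring the amplitude in (5.5), we obtain

$$
\omega_\alpha'''(1)=32\,\alpha\beta\,|\zeta_1|^2\big[(6+5K^2)\mu-(2+K^2)\nu\big].\tag{5.9}
$$

The bracket is asymptotic to $-5K^3/2$. Hence $\omega_\alpha'''(1)\neq0$ for all large $\alpha$.

We can now collect the properties of the drift that we need.

**Proposition 5.** *There are $R_0\in(0,R_1]$ and a finite set of wavenumbers such that the following hold for $0\le R\le R_0$, with $\alpha$ ranging over that set.*

*(a) The $\omega_\alpha$ separate the points of $[0,1]$, and their derivatives have no common zero in $[0,1)$.*

*(b) The vectors $(\omega_\alpha''(1),\omega_\alpha'''(1))$ span $\mathbb R^2$.*

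*(c) For each $n=1,2$, the functions $h_{\alpha,n}/\rho$ have no common zero in $[0,1]$.*

*(d) The vectors $\big(H_{\alpha,1}(1),\int_0^1UH_{\alpha,1}\,dz\big)$ span $\mathbb R^2$.*

*Proof.* First take $R=0$, allow all $\alpha>0$, and let $\alpha\to\infty$.

(a) The limit $-2\beta/U$ is injective on $(0,1]$ and has nonzero derivative on $(0,1)$. At the wall, (5.8) gives $\omega_\alpha(0)\sim-8\beta\alpha$ and $\omega_\alpha'(0)\sim12\beta\alpha^2$.

(b) We have $\omega_\alpha''(1)\to-8\beta$ and $\omega_\alpha'''(1)\to0$. The ratio $\omega_\alpha'''(1)/\omega_\alpha''(1)$ tends to zero, but by (5.9) it is nonzero. It is therefore not constant.

(c) On $(0,1]$ we have $h_{\alpha,n}/\rho\to-\ell\chi/\rho$, which has no zero. At the wall, $h_{\alpha,n}''(0)\sim-4\ell\alpha$.

(d) By (5.8) the vector is $\simeq-2\gamma\big(1,\ \frac5{24}-\frac1{4K^3}\big)$, whose direction is not constant.

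Next, every point of $[0,1]$ has a neighborhood on which some $\omega_\alpha$ is strictly monotone, with nonzero derivative except at $z=1$. This remains true for small $R$. Near $z=1$ the reason is that $\omega_\alpha''\ne0$, while $\omega_\alpha'(1)=0$ for every $R$.

Choose finitely many such neighborhoods covering $[0,1]$. The pairs of points that share none of them form a compact set, so finitely many more $\omega_\alpha$ separate these pairs, also for small $R$. Properties (b)–(d) likewise need only finitely many $\alpha$, and they persist by continuity. ∎

## VI. Fluid Particle Trajectories

Throughout this section $0\le R\le R_0$, and $I\subset(0,\infty)$ is any nonempty open interval.

### A. Combining the Drifts

Let $\mathcal S\subset\mathcal G$ be the $C^\infty$ closure of the finite compositions of maps $\exp G_\alpha[a]$, where $\alpha\in I$ and $a$ has degree at most two.

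**Proposition 6.** $\mathcal S=\mathcal G$.

*Proof.* Let $\mathfrak c$ be the set of $G\in\mathfrak g$ with $e^{tG}\in\mathcal S$ for all $t\ge0$, and let $\mathfrak h=\mathfrak c\cap(-\mathfrak c)$. We use the standard product formulas, which converge in every $C^r$:

$$
\big(e^{A/n}e^{B/n}\big)^n\to e^{A+B},\qquad \big(e^{-A/n}e^{-B/n}e^{A/n}e^{B/n}\big)^{n^2}\to e^{[A,B]} .
$$

They show that $\mathfrak c$ is a closed convex cone and $\mathfrak h$ is a closed Lie algebra (compare [12, Prop. 2.1]). We will prove that $\mathfrak h=\mathfrak g$.

For $\alpha\in I$, the cone contains (5.6) and $\pm H_{\alpha,n}$. It therefore contains the second term of (5.6) for every $c\in\mathbb C$. Hence the complexification $\mathfrak h_{\mathbb C}$ contains

$$
H_{\alpha,1},\qquad h_{\alpha,1}e^{i\beta y},\qquad h_{\alpha,2}e^{2i\beta y}.\tag{6.1}
$$

Apply to any of these a continuous linear functional that annihilates $\mathfrak h_{\mathbb C}$. The result is analytic in $\alpha$ and vanishes on $I$, so it vanishes for all $\alpha>0$. By the Hahn–Banach theorem, the functions (6.1) lie in $\mathfrak h_{\mathbb C}$ for every $\alpha>0$. Thus Proposition 5 is available even when $I$ contains only long waves.

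*Step 1. Polynomials in the $\omega_\alpha$ are dense in $\mathcal F$.* By (a), finitely many $\omega_\alpha$ define an injective curve $[0,1]\to\mathbb R^N$ that is immersed on $[0,1)$. By a partition of unity, any smooth function vanishing near $z=1$ is the restriction to this curve of a smooth function on $\mathbb R^N$. It is therefore a $C^\infty$ limit of polynomials in the $\omega_\alpha$.

By (b), the span of $1$ and the $\omega_\alpha$ contains functions $t^2+O(t^4)$ and $t^3+O(t^4)$, where $t=z-1$. Their products have every leading power $t^j$ with $j\geq2$. Given $\phi\in\mathcal F$ and $r$, we can thus subtract a polynomial in the $\omega_\alpha$ and leave a remainder $O(t^{r+1})$. This remainder is a $C^r$ limit of functions vanishing near $z=1$.

*Step 2. The modes $n\ne0$.* Define the closed subspace

$$
\mathcal M_n=\{\phi\in\mathcal F:\rho\phi\,e^{in\beta y}\in\mathfrak h_{\mathbb C}\}.
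$$

Taking the bracket with $H_{\alpha,1}$ multiplies $\phi$ by $in\beta\omega_\alpha$. By Step 1, $\mathcal M_n$ is an ideal of $\mathcal F$.

An ideal with no common zero contains a strictly positive finite sum $\sum|\phi_j|^2$. Such a sum is invertible in $\mathcal F$, so the ideal is all of $\mathcal F$. Property (c) therefore gives $\mathcal M_1=\mathcal M_2=\mathcal F$.

For the higher modes we use

$$
\{\rho e^{i\beta y},\rho\phi e^{in\beta y}\}=i\beta\rho\,\frac{(1-n)\rho'\phi+\rho\phi'}{U}\,e^{i(n+1)\beta y}.\tag{6.2}
$$

Suppose $n\ge2$ and $\mathcal M_n=\mathcal F$. The choices $\phi=1$ and $\phi=U$ show that the ideal $\mathcal M_{n+1}$ contains

$$
\rho'/U=2(1-z)^2-U\qquad\text{and}\qquad\rho U'/U=(1-z)^2U .
$$

The first is nonzero at both endpoints, and the second is nonzero between them. Hence $\mathcal M_{n+1}=\mathcal F$. Induction and complex conjugation give every $n\ne0$.

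*Step 3. The mode $n=0$.* With $n=-1$, Eq. (6.2) shows that $(\rho^2\phi)'/U\in\mathfrak h_{\mathbb C}$ for all $\phi\in\mathcal F$.

Let $H(z)\in\mathfrak g$. By (d), we can subtract a combination of the $H_{\alpha,1}$ so that $H(1)=\int_0^1UH\,dz=0$. Put $N=\int_0^zUH\,dz$. By (4.3), $N=O(z^4)$ at the wall, and $N=N'=N'''=0$ at $z=1$. Hence $\phi=N/\rho^2$ lies in $\mathcal F$, and $H=(\rho^2\phi)'/U\in\mathfrak h$.

Fourier series of smooth functions converge in $C^\infty$, so Steps 2 and 3 give $\mathfrak h=\mathfrak g$. Finally, take the time-dependent field of Lemma 3 and freeze it on short time intervals. This expresses any $\Phi\in\mathcal G$ as a limit of products of flows of elements of $\mathfrak g$. Thus $\Phi\in\mathcal S$. ∎

### B. Prescribed Return Maps

**Theorem 7.** *Fix $\theta\in(0,\pi/2]$, $\sigma>0$ and $W>0$, and let $0\le R\le R_0(\theta,\sigma,W)$. A smooth diffeomorphism of $\mathbb A$ is a $C^1$ limit of return maps of periodic substrates $f_j\to0$ if and only if it belongs to $\mathcal G$.*

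*More precisely, given $\Phi\in\mathcal G$, $r\geq1$, $\varepsilon>0$ and $I$, there is $C$ with the following property. For every sufficiently large $L$ there is a substrate with periods $L$ and $W$ whose return map satisfies*

$$
\|P-\Phi\|_{C^r(\mathbb A)}<\varepsilon .
$$

*The substrate is a sum of at most $C$ sinusoids, with amplitudes at most $CL^{-1/2}$ and wavevectors in $I\times\{0,\pm\beta,\pm2\beta\}$.*

*Proof.* Necessity is Lemma 2. For the converse, Proposition 6 approximates $\Phi$ by a composition

$$
\exp G_{\alpha_J}[a_J]\circ\dots\circ\exp G_{\alpha_1}[a_1].
$$

By continuity we may take the $\alpha_j\in I$ distinct. This composition is the time-one map of $\sum c_j(X)^2G_{\alpha_j}[a_j]$, where $c_j=\sqrt J$ on $((j-1)/J,\,j/J)$ and $c_j=0$ elsewhere.

Replace each $c_j$ by a real trigonometric polynomial close to it in $L^2(0,1)$. Then $c_j^2$ changes little in $L^1$, so the time-one map changes little in $C^r$. Now apply Proposition 4 with the envelopes $c_j(X)a_j(y)$. This proves the second assertion. Letting $\varepsilon\to0$, with $L\to\infty$ fast enough, gives a sequence $f_j\to0$. ∎

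The exponent $1/2$ cannot be improved for substrates whose streamwise wavenumbers stay away from zero. For these, the periodic substitution leading to (5.4) gives $P=\mathrm{id}+O(L\|f\|^2)$ in $C^0$, where $\|f\|$ is a fixed $\mathcal B^t$ norm. Approximating any map other than the identity therefore requires $\|f\|\ge cL^{-1/2}$.

If we ask only where most of the fluid goes, the constraint at the surface disappears. It is convenient to use the flux coordinate $q=\int_0^zU\,dz\in[0,1/3]$, for which $U\,dy\,dz=dy\,dq$.

**Corollary 8.** *Every measurable map of $[0,W]\times[0,1]$ to itself that preserves $U\,dy\,dz$ is a limit in measure of return maps of substrates $f_j\to0$.*

*Proof.* Every area-preserving measurable map of a rectangle is an $L^2$ limit of smooth area-preserving diffeomorphisms that equal the identity near the boundary [17]. Apply this in the coordinates $(y,q)$. The approximating maps extend periodically to elements of $\mathcal G$, and Theorem 7 applies. ∎

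For example, a single period can turn the film upside down ($q\mapsto\frac13-q$) or apply any iterate of the baker's map, to any given accuracy in measure.

### C. Chaotic Trajectories

Divide the substrate into lanes of width $W$ running downhill. A trapped particle stays in its lane, and a particle in flight changes lane from one period to the next. The next result shows that one flow can contain every succession of these motions.

**Corollary 9.** *Let $N\ge1$. For all large $L$ there is a substrate as in Theorem 7 with the following property. For every integer sequence $(m_i)_{i\in\mathbb Z}$ with $|m_{i+1}-m_i|\le N$, some trajectory satisfies*

$$
|y-m_iW|<W/4\quad\text{at }x=iL,\qquad\text{for all }i .
$$

*Modulo $W$, these trajectories can be chosen to form a hyperbolic set on which $P$ is conjugate to the full shift on $2N+1$ symbols. The topological entropy of $P$ is at least $\log(2N+1)$.*

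*Proof.* We use the anti-integrable limit of the standard map [18]. In the coordinates $Y=\beta y$ and $\Pi=A(q-\frac16)$, consider

$$
\Pi'=\Pi+M\sin Y,\qquad Y'=Y+\Pi' .
$$

The sequence $Y_i=2\pi m_i+\vartheta_i$ is an orbit if

$$
\vartheta_i=\arcsin\frac{\vartheta_{i+1}-2\vartheta_i+\vartheta_{i-1}+2\pi(m_{i+1}-2m_i+m_{i-1})}{M}.
$$

For $M$ large in terms of $N$, the right side is a contraction of the set $\sup|\vartheta_i|\le1$. Its fixed points give a compact invariant set coded by the symbols $m_{i+1}-m_i$. The linearized recurrence has the large coefficient $2+M\cos\vartheta_i$, so this set is hyperbolic by the cone criterion.

For large $A$ the set lies well inside the annulus. The standard map is a composition of two Hamiltonian flows. Cutting off their Hamiltonians near the edges gives an element of $\mathcal G$ with the same hyperbolic set.

Under a $C^1$-small perturbation a hyperbolic set persists, with a conjugacy close to the identity [19, Sec. 18.2]. Since $|\vartheta_i|\le1<\pi/2$, Theorem 7 gives the result. ∎

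These substrates may contain many harmonics. At the other extreme, a single sinusoid has a translational symmetry, which rules out chaos, as TK point out. We finish by showing that three are enough.

**Theorem 10.** *For every $\alpha>0$ outside a discrete set, there are $A_0,A_1,A_2>0$ and integers $j_1\ne j_2$ with the following property. For all large $L\in(2\pi/\alpha)\mathbb N$, the return map of*

$$
f=\frac1{\sqrt L}\Big[A_0\cos(\alpha x+\beta y)+A_1\cos\Big(\alpha x+\frac{2\pi j_1x}L\Big)+A_2\cos\Big(\alpha x+\frac{2\pi j_2x}L\Big)\Big],
$$

*taken modulo $W$, has a transverse homoclinic point and hence a Smale horseshoe.*

*Proof.* By Proposition 5 and analyticity, $\omega_\alpha'(\frac12)\,h_{\alpha,1}(\frac12)\ne0$ outside a discrete set of $\alpha$. Fix such an $\alpha$ and write $h=h_{\alpha,1}$. Choose $z_0$ near $\frac12$ so that $\Omega_1=\beta\omega_\alpha(z_0)$ is rational and $\omega_\alpha'(z_0)h(z_0)\ne0$. Consider the envelope

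$$
a(X,y)=e^{i\beta y}+\epsilon_1e^{i\Omega_1X}+\epsilon_2e^{i(\Omega_1+\Omega_2)X}.
$$

By (5.6), in the canonical variables $Y=\beta y-\Omega_1X$ and $q$, the drift has the Hamiltonian

$$
\mathcal K=\beta H_{\alpha,1}-\Omega_1q+2\beta\epsilon_1\operatorname{Re}(he^{iY})+2\beta\epsilon_2\operatorname{Re}(he^{i(Y-\Omega_2X)}).
$$

First set $\epsilon_2=0$ and $q=q(z_0)+\sqrt{\epsilon_1}\,\Pi$. Up to an additive constant, $\mathcal K/\epsilon_1$ converges smoothly on compact sets, as $\epsilon_1\to0$, to the pendulum Hamiltonian

$$
\frac{\beta\omega_\alpha'(z_0)}{2U(z_0)}\,\Pi^2+2\beta\operatorname{Re}\big(h(z_0)e^{iY}\big).
$$

Fix a small $\epsilon_1>0$. The level set through the saddle then contains a homoclinic orbit that winds once around the annulus.

Along this orbit $Q(X)=he^{iY}$ winds around the origin. Its derivative is therefore not identically zero, and it decays exponentially. The Melnikov function for the $\epsilon_2$ term is, up to sign,

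$$
X_0\mapsto2\beta\operatorname{Re}\Big(e^{-i\Omega_2X_0}\int_{-\infty}^\infty Q'(X)\,e^{-i\Omega_2X}dX\Big).
$$

The Fourier transform of $Q'$ is continuous and not identically zero. Choose a rational $\Omega_2\ne0$ at which it does not vanish. The Melnikov function then has simple zeros. By Melnikov's theorem [20, Sec. 4.5], there is a transverse homoclinic orbit for small $\epsilon_2>0$.

Finally choose $T>0$ with $\Omega_1T,\Omega_2T\in2\pi\mathbb Z$. Modulo $W$, the time-$T$ map is the same in the fixed and moving frames, and it has a transverse homoclinic point. It is also the time-one map of (5.3) for the envelope $\sqrt T\,a(TX,y)$, for which (5.2) has the stated form. Transverse homoclinic points persist under $C^1$-small perturbations, so Proposition 4 completes the proof. ∎

## VII. Discussion

We have described the transport that a nearly flat substrate can produce in a steady film, without a lubrication approximation. The possibilities grow quickly with the number of corrugations:

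- One sinusoid gives a regular lateral drift, which in general depends on depth.
- Three sinusoids can give a horseshoe.
- Finitely many sinusoids can give any return map compatible with (4.2), to any accuracy. This includes arbitrary switching between trapping and flight, with arbitrarily large entropy per period.

These statements hold at every inclination, including a vertical wall. If $W$ is large and $I$ is near zero, every wavelength in the substrate is long compared with the thickness, as in TK. The deep films and gentle inclinations that they found helpful are therefore not necessary for chaos, provided the downstream period may be long.

That proviso is the main limitation. We have not estimated how large $L$ must be for a given target. We also need $\sigma>0$, however small, to bound $D(k)$ from below at short wavelengths. The particular flow computed by TK has finite amplitude and no surface tension, so it is not covered.

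Two questions remain. Our chaotic sets are horseshoes, and we have not shown that chaotic trajectories can fill a positive volume, as TK's Poincaré sections suggest. We also do not know whether two sinusoids suffice. Their averaged drift is integrable, so an answer would require going beyond the order of averaging used here.
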